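# A short proof for robust sequence submodular maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sallam, Zheng, Wu and Ji showed that a two-phase greedy algorithm for sequence submodular maximization keeps a constant fraction of the optimum after any $\tau$ consecutive entries are deleted. We give a short, self-contained proof based on one observation: deleting $t$ consecutive entries costs at most the value of a greedy prefix of length $t$. Their ratio lies between $0.245$ and $0.286$. Our proof gives $0.316$ in all cases, and a ratio tending to $0.387$ when $\tau$ is small compared with the length of the sequence. The same argument yields their other five theorems.

## 1. Setting and results

### Setting

We use the model of [1]. A *sequence* is a list of distinct elements of a finite set $V$. We write

- $X_i$ for the prefix of $X$ of length $i$;
- $X-Z$ for $X$ with the elements of $Z$ deleted;
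- $XY$ for $X$ followed by those entries of $Y$ that are not in $X$.

Let $h$ be a nonnegative function on sequences that vanishes on the empty sequence, and put $h(Y\mid X)=h(XY)-h(X)$. Assumption 1 of [1] consists of

$$
\begin{aligned}
&\text{(Fwd)} && h(XY)\ge h(X),\\
&\text{(Bwd)} && h(XY)\ge h(Y),\\
&\text{(Sub)} && h(Y\mid X)\ge h(Y\mid X')\quad\text{whenever $X$ is a prefix of $X'$.}
\end{aligned}
$$

Fix integers $1\le\tau<k\le|V|$ and define

$$
\mathrm{OPT}=\max_{|X|\le k}\ \min_{|Z|\le\tau}h(X-Z),\qquad m=k-\tau,\qquad \theta=\frac{k-2\tau}{k-\tau}.
$$

If $\tau=k$, then $\mathrm{OPT}=0$ and there is nothing to prove.

A *greedy sequence on $U\subseteq V$* is built from the empty sequence by repeatedly appending an unused $v\in U$ that maximizes $h(v\mid X)$, where $X$ is the sequence built so far. Ties are broken arbitrarily.

Both algorithms of [1] output $S=AB$, where $|A|=\tau$ and $B$ is a greedy sequence of length $m$ on $V\setminus A$.

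- In **Algorithm 1**, $A$ is a greedy sequence on $V$.
- In **Algorithm 2**, $A$ lists $\tau$ elements of largest value $h(v)$, in nonincreasing order of value.

The two algorithms coincide when $\tau=1$.

### Previous results

The main theorem of Sallam, Zheng, Wu and Ji [1, Theorem 2] states that, after deletion of $\tau$ consecutive entries, the output of Algorithm 1 has value at least

$$
\max\left\{\frac{1-e^{-1}}{C},\ \frac{1-e^{-\theta}}{C-e^{-\theta}}\right\}\mathrm{OPT},
\qquad C=\frac{2e-1}{e-1}\approx2.58. \tag{1}
$$

The second term is to be used for $k\ge2\tau$. Outside that range it is vacuous or false (Remark 1).

Their Theorem 1 gives (1) with $C=2$ when $\tau=1$. Their Theorem 3 gives the ratio $(1-e^{-1})/(1+\tau)$ for Algorithm 2 under arbitrary deletions. Their Theorems 4–6 extend these results to approximate versions of the assumptions.

The proof of (1) in [1] splits into cases according to the deleted set and introduces the fraction $\eta$ of $h(B)$ that is lost. It then applies a value-concentration lemma and minimizes the larger of two bounds over $\eta$. I know of no later simplification or improvement. Shi et al. [4] use the same scheme in a different, graph-based model.

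For set functions, the concentration lemma and the constant $0.387$ appear in Orlin, Schulz and Udwani [2]. Algorithm 2 and its ratio for set functions are due to Tzoumas et al. [3].

### What is new

**Theorem 1.** *Assume* (Fwd), (Bwd) *and* (Sub). *Let $Z$ be a set of at most $\tau$ entries of the output $S$, and put $R=h(S-Z)$.*

**(a)** *For Algorithm 1, if the entries of $Z$ are consecutive, then*
$$R\ge\frac{1-e^{-1}}{2}\,\mathrm{OPT}.$$

**(b)** *If in addition $k\ge2\tau$, then*
$$R\ge\frac{1-e^{-\theta}}{2-e^{-\theta}}\,\mathrm{OPT}.$$

**(c)** *For Algorithm 2 and arbitrary $Z$,*
$$R\ge\frac{1-e^{-1}}{1+\tau}\,\mathrm{OPT}.$$

**Part (a) alone implies the main theorem (1).** The first term of (1) is smaller because $C>2$. The second term increases with $\theta\in[0,1]$, so it is at most $(1-e^{-1})/(C-e^{-1})$, and $C-e^{-1}>2$.

Parts (a) and (b) together give (1) with $C=2$ for every $\tau$, which [1] obtains only for $\tau=1$. Part (c) gives their Theorem 3.

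The new step is to measure the loss inside the hybrid sequence $(A-Z)B$, whereas [1] measures it inside $B$. In the hybrid sequence, the surviving entries of $A$ pay one for one for the deleted entries of $B$. Thus (a) needs no concentration lemma and no optimization over $\eta$, and it avoids one loss of a factor $1-e^{-1}$.

## 2. The proof

Call $W=(w_1,\dots,w_n)$ *$t$-greedy* if each of its first $t$ entries is a greedy choice among the remaining entries of $W$:

$$
h(w_j\mid W_{i-1})\le h(w_i\mid W_{i-1})\qquad\text{for }1\le i\le t,\ \ i\le j\le n.
$$

**Lemma 1.** *If $W$ is $t$-greedy and $D$ is a block of $t$ consecutive entries of $W$, then*
$$h(W)\le h(W-D)+h(W_t).$$

*Proof.* Write $W=XDY$ and $p=|X|$. By (Sub),

$$
h(W)=h(X)+h(D\mid X)+h(Y\mid XD)\le h(XY)+h(D\mid X).
$$

By (Sub) and then greediness,

$$
h(D\mid X)=\sum_{i=1}^t h(w_{p+i}\mid W_{p+i-1})
\le\sum_{i=1}^t h(w_{p+i}\mid W_{i-1})
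\le\sum_{i=1}^t h(w_i\mid W_{i-1})=h(W_t).\qquad\square
$$

The first of these displays also occurs in [1]. A comparison of deleted gains with earlier greedy gains is used in [2] for ground sets containing copies.

The second lemma is the usual greedy recurrence [5, 6], with the comparison sequence chosen as in [2]. We include its proof.

**Lemma 2.** *Put $q_j=1-(1-1/m)^{m-j}$, so that $q_j\ge1-e^{-(m-j)/m}$. For $0\le j\le m$ and every real $x\le h(B_j)$,*
$$h(B)-x\ge q_j(\mathrm{OPT}-x).$$
*In particular, $h(B)\ge(1-e^{-1})\mathrm{OPT}$.*

*Proof.* Take a sequence attaining $\mathrm{OPT}$. Delete its entries that lie in $A$, and then further entries, until $\tau$ are gone or none remain. The result $O$ avoids $A$, has length at most $m$, and satisfies $h(O)\ge\mathrm{OPT}$.

For $0\le i<m$, we have by (Bwd), (Sub) and greediness

$$
\mathrm{OPT}\le h(B_iO)\le h(B_i)+\sum_{v\in O}h(v\mid B_i)
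\le h(B_i)+m\bigl(h(B_{i+1})-h(B_i)\bigr).
$$

Here entries already in $B_i$ have gain zero, and the greedy gain is nonnegative by (Fwd). Rearranging gives

$$\mathrm{OPT}-h(B_{i+1})\le(1-1/m)\bigl(\mathrm{OPT}-h(B_i)\bigr).$$

Iterating from $i=j$ gives $\mathrm{OPT}-h(B)\le(1-q_j)(\mathrm{OPT}-x)$, which is the claim. The last assertion is the case $j=x=0$. $\square$

**Proof of Theorem 1.** Put

$$D=Z\cap B,\qquad t=|D|,\qquad W=(A-Z)B.$$

Then $W-D=S-Z$, and $h(B)\le h(W)$ by (Bwd). Since $|Z|\le\tau=|A|$, at least $t$ entries of $A$ survive.

**(a)** A block that meets $B$ can remove only a suffix of $A$. Hence both $W$ and $S-Z$ begin with $A_t$, which is also true when $t=0$. So $W$ is $t$-greedy, and $h(A_t)\le R$ by (Fwd). The two lemmas give

$$
(1-e^{-1})\,\mathrm{OPT}\ \le\ h(B)\ \le\ h(W)\ \le\ R+h(A_t)\ \le\ 2R. \tag{2}
$$

This proves (a), and with it the main theorem of [1].

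**(b)** The sequence $B$ is also $t$-greedy, and $h(B-D)\le R$ by (Bwd). Lemma 1 therefore gives $h(B)\le R+h(B_t)$. Together with (2), this yields

$$h(B)\le R+x,\qquad\text{where } x=\min\{h(A_t),h(B_t)\}\le R.$$

By Lemma 2,

$$R\ \ge\ h(B)-x\ \ge\ q_t(\mathrm{OPT}-x)\ \ge\ q_t(\mathrm{OPT}-R).$$

Thus $R\ge\frac{q_t}{1+q_t}\mathrm{OPT}$. Since $t\le\tau$, we have $q_t\ge1-e^{-\theta}$, and (b) follows.

**(c)** If $t=0$, then $h(B)\le h(W)=R$. Otherwise the first entry $w_1$ of $W$ is a survivor from $A$. It has the largest singleton value in $W$, and $h(w_1)\le R$ by (Fwd).

Delete the entries of $D$ from $W$ one at a time. Every intermediate sequence begins with $w_1$, so it is $1$-greedy. By Lemma 1, each deletion costs at most $h(w_1)$. Hence

$$h(B)\le h(W)\le R+t\,h(w_1)\le(1+\tau)R.$$

In either case Lemma 2 finishes the proof. $\square$

## 3. The approximate versions

To obtain Theorems 4–6 of [1], we carry three constants $\alpha,\mu,\nu\in(0,1]$ through the argument. The approximate assumptions are

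$$
\begin{aligned}
&(\mathrm{Bwd}_\alpha) && h(XY)\ge\alpha\,h(Y),\\
&(\mathrm{El}_\mu) && h(v\mid X)\ge\mu\,h(v\mid X') &&\text{for $v\in V$ and $X$ a prefix of $X'$},\\
&(\mathrm{Sub}_\nu) && h(Y\mid X)\ge\nu\,h(Y\mid X') &&\text{for $X$ a prefix of $X'$},\\
&(\mathrm{Gen}_\nu) && h(Y\mid X)\ge\nu\,h(Y\mid X') &&\text{for $X$ a subsequence of $X'$}.
\end{aligned}
$$

In the notation of [1], $\mu$ is $\mu_1$, and $\nu$ is $\mu_2$ or $\mu_3$. Put

$$\gamma=1-e^{-\mu},\qquad c=\frac1\nu+\frac1\mu.$$

**Theorem 2.** *Assume* (Fwd), $(\mathrm{Bwd}_\alpha)$, $(\mathrm{El}_\mu)$ *and* $(\mathrm{Sub}_\nu)$. *For part* (c) *with $\tau>1$, assume also* $(\mathrm{Gen}_\nu)$. *Then the three parts of Theorem 1 hold with the ratios*

$$
\text{(a)}\ \ \frac{\alpha^2\gamma}{c},\qquad
\text{(b)}\ \ \frac{\alpha^2(1-e^{-\mu\theta})}{c-\alpha e^{-\mu\theta}},\qquad
\text{(c)}\ \ \frac{\alpha^2\gamma}{1/\nu+\alpha\tau/\mu}.
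$$

*Proof.* The two estimates in the proof of Lemma 1 become

$$
h(X)+h(Y\mid XD)\le \frac{h(XY)}{\nu},\qquad h(D\mid X)\le \frac{h(W_t)}{\mu}. \tag{3}
$$

The conclusion of that lemma is now

$$h(W)\le h(W-D)/\nu+h(W_t)/\mu. \tag{4}$$

The main inequality in the proof of Lemma 2 becomes

$$\alpha\,\mathrm{OPT}\le h(B_i)+\frac m\mu\bigl(h(B_{i+1})-h(B_i)\bigr).$$

Redefine $q_j=1-(1-\mu/m)^{m-j}$. The same iteration gives

$$
h(B)-x\ge q_j(\alpha\,\mathrm{OPT}-x)\quad\text{for }x\le h(B_j),
\qquad\text{and}\qquad h(B)\ge\alpha\gamma\,\mathrm{OPT}. \tag{5}
$$

Keep $D$, $t$ and $W$ from the proof of Theorem 1.

**(a)** Apply (4) to $W$ and to $B$, and use $\alpha h(B)\le h(W)$ and $\alpha h(B-D)\le R$. With $x=\min\{h(A_t),h(B_t)\}\le R$, this gives

$$\alpha h(B)\le R/\nu+x/\mu\le cR. \tag{6}$$

Now (a) follows from (5).

**(b)** By (5), (6) and $1/\mu\ge\alpha$,

$$
\alpha q_t(\alpha\,\mathrm{OPT}-R)\le\alpha\bigl(h(B)-x\bigr)
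\le R/\nu+(1/\mu-\alpha)x\le(c-\alpha)R.
$$

Hence $R\ge\frac{\alpha^2q_t}{c-\alpha+\alpha q_t}\mathrm{OPT}$. This ratio increases with $q_t$, and $q_t\ge1-e^{-\mu\theta}$.

**(c)** Write $B=(b_1,\dots,b_m)$, so that $h(B)$ is the sum of the gains $h(b_i\mid B_{i-1})$. Each deleted entry has gain at most $h(b_i)/\mu\le h(w_1)/\mu\le R/\mu$.

The gains of the surviving entries sum to at most $h(B-D)/\nu$. For $\tau=1$ this is the first inequality of (3). For $\tau>1$ it follows by summing the bounds $h(b_i\mid B_{i-1})\le h(b_i\mid B_{i-1}-D)/\nu$ given by $(\mathrm{Gen}_\nu)$.

Since $h(B-D)\le R/\alpha$, we obtain

$$\alpha\gamma\,\mathrm{OPT}\le h(B)\le\frac{R}{\alpha\nu}+\frac{\tau R}{\mu}.\qquad\square$$

The table rewrites the ratios of [1] in our notation. In each row, the indicated part of Theorem 2 has the same numerator and a denominator that is no larger, because $\nu,\gamma\le1$.

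| Result in [1] | Its ratio | Part of Theorem 2 |
|---|---|---|
| Theorem 4, first bound ($\tau=\alpha=1$) | $\dfrac{1-e^{-\mu\theta}}{1/\nu+1/(\mu\nu)-e^{-\mu\theta}}$ | (b) |
| Theorem 4, second bound ($\tau=1$), and Theorem 6 | $\dfrac{\alpha^2\gamma}{1/\nu+\alpha\tau/(\mu\nu)}$ | (c) |
| Theorem 5, first bound ($\alpha=1$, $k\ge2\tau$) | $\dfrac{1-e^{-\mu\theta}}{1/\nu+1/(\gamma\mu\nu)-e^{-\mu\theta}}$ | (b) |
| Theorem 5, second bound | $\dfrac{\alpha^2\gamma}{1/\nu+1/(\gamma\mu\nu)}$ | (a) |

## 4. Remarks

The proofs above do not depend on this section.

**Remark 1 (the range $k<2\tau$).** The second term of (1) is printed in [1] without the restriction $k\ge2\tau$. For $\theta<0$ it is negative, undefined, or greater than $1$. For example, it is about $12.6$ at $k=3$, $\tau=2$. A ratio above $1$ is impossible, since $h(X)=|X|$ gives $R=\mathrm{OPT}=k-\tau$ when $|Z|=\tau$. The restriction therefore discards only vacuous or false assertions. The same applies to the first bound of [1, Theorem 5].

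**Remark 2 (the benchmark).** As in Problem (R) of [1] and the proofs there, $\mathrm{OPT}$ is defined using arbitrary deletions. Algorithm 1 has no positive ratio against the optimum for consecutive deletions only. To see this, take additive weights $1,1,0$ with $k=3$ and $\tau=2$. The output $(1,1,0)$ can lose all its value, while $(1,0,1)$ always keeps value at least $1$.

**Remark 3 (dependence on order).** Because concatenation in [1] drops repeated entries, exact (Bwd) forces $h$ to ignore order. If $X$ is a rearrangement of $Y$, then $XY=X$, so $h(X)\ge h(Y)$, and equality follows by symmetry. Consequently, although Theorem 1(c) uses (Sub) where [1] assumes $(\mathrm{Gen}_1)$, the two hypotheses are equivalent in that setting. Our proof never reorders a sequence, which is why it extends to $\alpha<1$, where order can matter.

**Remark 4 (sharpness).** For each fixed $\tau$, the limiting ratio $(e-1)/(2e-1)\approx0.387$ in Theorem 1(b) is best possible for Algorithm 1.

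Take $n$ large, and put $k=n+\tau(\tau+1)$, $N=k-2\tau$ and $s=1-(1-1/n)^N$. Let $h$ be the area of the union of the chosen regions, where $V$ consists of

- the $n$ equal vertical strips of a unit square;
- disjoint horizontal strips $H_1,\dots,H_N$ of the square, where $H_i$ has area $\frac1n(1-\frac1n)^{i-1}$, so that their union $H$ has area $s$;
- $\tau$ pieces of equal area that partition $H$;
- $\tau+1$ copies of each of $\tau$ disjoint regions $P_1,\dots,P_\tau$ outside the square, each of area $s/\tau$.

For large $n$ we have $s/\tau\ge1/n$. With suitable tie-breaking, $A$ then consists of the $\tau$ pieces of $H$, and $B=(P_1,\dots,P_\tau,H_1,\dots,H_N)$. Indeed, each $H_i$ ties with the vertical strips when it is chosen. Deleting the block $P_1,\dots,P_\tau$ leaves $R=s$.

The vertical strips together with all copies of the $P_i$ form a sequence of length $k$, which shows that $\mathrm{OPT}\ge1+s-\tau/n$. As $n\to\infty$ we have $s\to1-e^{-1}$, so $\limsup R/\mathrm{OPT}\le(e-1)/(2e-1)$.
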